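# Pro-constancy and continuity at all positive heights for the K-theory of quotient ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Moshe proved that $K(R)\to\lim_i K(R/x^i)$ is a $T(m)$-equivalence for $m\ge n+1$, when $R$ is an even $\mathbb E_3$-ring and the elements $x$ lie in the radical of the height $n$ ideal. Jin proved an analogue for Moore towers. We strengthen both results in two directions. First, at these heights the tower is pro-constant, with a uniform exponent, for every additive invariant and without the commutativity hypotheses. Second, for Morava E-theory the height restriction disappears: the fibre of $K(E_n)\to\lim_iK(E_n/x^i)$ is rational.

## 1. Introduction

Fix a prime $p$ and $n\ge1$. Let $R$ be an $\mathbb E_2$-ring with an $\mathbb E_2$-map $\mathbb S[x]=\mathbb S[x_1]\otimes\dots\otimes\mathbb S[x_s]\to R$, where the $x_a$ have even degrees. This gives a tower of $\mathbb E_1$-$R$-algebras
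$$R/x^i=R/(x_1^i,\dots,x_s^i).$$
If $R$ is even, such a map exists for any elements of non-negative even degree; see [BM, §§3–4].

### Best previous results

* **Ben-Moshe** [BM], building on Efimov [E2]. Suppose $R$ is an even $\mathbb E_3$-ring and each $x_a$ lies in the radical of $I_n=(p,v_1,\dots,v_{n-1})$. Then $K(R)\to\lim_iK(R/x^i)$ is a $T(m)$-equivalence for $m\ge n+1$. His main example is Morava E-theory. He leaves open whether $\mathbb E_3$ is needed, and expects an analogue for Burklund's quotients [Bu].
* **Jin** [J] proved such an analogue. For a rigid symmetric monoidal $L_n^f$-local category $\mathcal C$ and a suitable tower $M_i$ of type $n$ Moore spectra, $K(\mathcal C)\to\lim_iK(\mathrm{Mod}_{M_i}\mathcal C)$ is a $T(n+1)$-equivalence. He also treats other towers, and gives variants that recover Ben-Moshe's continuity statements.
* **Hahn–Levy–Senger** [HLS] proved a finite-stage result. For suitable connective algebras over a ring with the Lichtenbaum–Quillen property, K-theory modulo a type $n+1$ complex depends only on a type $n$ quotient.

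The first two results take the limit before localizing, so they do not control the localized K-theory of any single quotient. They also give no comparison with $K(R)$ at heights $\le n$.

### New results

In §2 we define *adic towers* of stable categories and a height condition $(H_n)$. Neither involves a monoidal structure. The following towers are adic and satisfy $(H_n)$:

* $\mathrm{Mod}_R\to\mathrm{Mod}_{R/x^i}$, for a complex orientable $\mathbb E_2$-ring $R$ and $x_a\in\sqrt{I_n}$;
* $\mathcal C\to\mathrm{Mod}_{M_i}\mathcal C$, for any dualizable $\mathcal C$ and the type $n$ Moore towers of [MW]. This includes $R\to R\otimes M_i$ for every $\mathbb E_1$-ring $R$.

**Theorem A.** Let $V$ be a finite spectrum of type $m\ge n+1$, with a $v_m$-self map $v:\Sigma^dV\to V$, and put $T(m)=V[v^{-1}]$. There is an integer $N$, depending only on $n$ and $v$, with the following property.

Let $\mathcal C\to\mathcal C_\bullet$ be an adic tower satisfying $(H_n)$. For an additive invariant $E$ put $X_i=\mathrm{fib}(E(\mathcal C)\to E(\mathcal C_i))$, with transition maps $t$. For every $j$ there is $i\ge j$, independent of $E$, such that
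$$v^N\otimes t:\ \Sigma^{Nd}V\otimes X_i\longrightarrow V\otimes X_j$$
is null. If $E$ takes values in spectra, it follows that:

1. $T(m)\otimes E(\mathcal C)\to\{T(m)\otimes E(\mathcal C_i)\}_i$ is an isomorphism of pro-spectra.
2. Both maps $L_{T(m)}E(\mathcal C)\to L_{T(m)}\lim_iE(\mathcal C_i)\to\lim_iL_{T(m)}E(\mathcal C_i)$ are equivalences.
3. There are $i\ge j$, independent of $E$, such that $T(m)\otimes E(\mathcal C)\to T(m)\otimes E(\mathcal C_j)$ has a retraction and
$$T(m)_*E(\mathcal C)\cong\mathrm{im}\big(T(m)_*E(\mathcal C_i)\to T(m)_*E(\mathcal C_j)\big).$$

The quoted theorems of Ben-Moshe and Jin are special cases of the first equivalence in (2), with $E=K$. One may also take $E=\mathrm{TC}$, or replace $E$ by $E(-\otimes\mathcal D)$ to allow coefficients.

Apply (3) to $\mathcal C=\mathrm{Sp}$ and $E=K(R\otimes-)$. It gives one map $M_i\to M_j$ of finite type $n$ ring spectra such that, for **every** $\mathbb E_1$-ring $R$,
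$$T(n+1)_*K(R)\cong\mathrm{im}\big(T(n+1)_*K(R\otimes M_i)\to T(n+1)_*K(R\otimes M_j)\big).$$
Unlike [HLS], this inverts $v_{n+1}$. In exchange it needs no connectivity or Lichtenbaum–Quillen hypothesis.

The range $m\ge n+1$ cannot be enlarged for general rings (Corollary 3.2). For Morava E-theory, however, continuity holds at all positive heights.

**Theorem B.** Let $R$ be an $\mathbb E_2$-ring with $\pi_*R=A[\beta^{\pm1}]$, where $|\beta|=2$ and $A$ is regular noetherian of finite Krull dimension. Let $x_1,\dots,x_s\in A$ be a regular sequence, and put $r=\tau_{\ge0}R$.

1. Let $C_i$ be the cofibre of the transfer $K(A/x^i)\to\mathrm{fib}\big(K(r/x^i)\to K(R/x^i)\big)$. For every $q\in\mathbb Z$ the tower $\pi_qC_\bullet$ is pro-zero. In particular there is a cofibre sequence
$$\lim_iK(A/x^i)\to\lim_iK(r/x^i)\to\lim_iK(R/x^i).$$
2. Suppose also that $A$ is an $(x)$-adically complete $\mathbb Z_{(p)}$-algebra, that $A/p$ is $F$-finite, and that $A/(x)$ is regular or Artinian. Then the fibre of $K(R)\to\lim_iK(R/x^i)$ is rational.

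In particular, for Morava E-theory over any perfect field of characteristic $p$,
$$K(E_n)\longrightarrow\lim_iK\big(E_n/(p^i,u_1^i,\dots,u_{n-1}^i)\big)$$
is a $p$-adic equivalence, hence a $T(m)$-equivalence for **all** $m\ge1$. By Lemma 2.6 the same holds for Ben-Moshe's tower on $p,v_1,\dots,v_{n-1}$ and for the Moore tower $E_n\otimes M_i$. We make no claim at height $0$.

**Sources of ideas.** Our adic condition is the categorical form of condition (V) of Meyer–Wagner [MW], who follow Efimov and Scholze. Lemma 2.2 adapts their argument. Theorem B(1) is a pro-version of the localization sequence of Blumberg–Mandell [BlM] and Barwick–Lawson [BL]. Its proof combines infinite products of categories (compare [BaL], [E2]) with almost mathematics. The deepest input is Efimov's recent theorem of the heart for dualizable categories [E3].

**Conventions.** Modules are right modules; the arguments are left–right symmetric. In §§2–3 a *large category* means either a compactly generated stable $\infty$-category throughout, or a dualizable one throughout. Both readings are valid.

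Morphisms of large categories are the strongly continuous functors $u$, meaning that $u$ and its right adjoint $u^R$ preserve colimits. They form an essentially small thick subcategory $[\mathcal C,\mathcal D]\subset\mathrm{Fun}^L(\mathcal C,\mathcal D)$.

An *additive invariant* is a functor from large categories to a stable category that sends split exact sequences to direct sums. It need not preserve filtered colimits. Every localizing invariant is additive. We write $K$ for nonconnective K-theory, extended to dualizable categories as in [E1], and $K^{\rm cn}$ for connective K-theory of small stable categories.

## 2. Adic towers

A *tower* is a diagram $\mathcal C\to\cdots\to\mathcal C_2\to\mathcal C_1$ of large categories, with functors $u_i:\mathcal C\to\mathcal C_i$ and $t_{ij}:\mathcal C_i\to\mathcal C_j$, such that each $u_i^R$ is conservative. Equivalently, the image of $u_i$ generates $\mathcal C_i$ under colimits. Write $\eta_i$ and $\varepsilon_i$ for the unit and counit of $u_i\dashv u_i^R$.

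Let $\mathcal I(\mathcal D)\subset\mathrm{Fun}^L(\mathcal C,\mathcal D)$ be the full subcategory of functors of the form $Gu_i$, for some $i$ and some colimit-preserving $G:\mathcal C_i\to\mathcal D$. Fix a finite $p$-torsion spectrum $F$ of type $n$.

**Definition 2.1.** A tower is *adic* if for every $j$ there are $i\ge j$ and a transformation
$$\sigma:t_{ij}\to u_ju_j^Rt_{ij}\qquad\text{with}\qquad\sigma u_i\simeq u_j\eta_j .$$
It satisfies $(H_n)$ if $F\otimes\mathrm{id}_{\mathcal C}\in\mathcal I(\mathcal C)$.

**Lemma 2.2.** For an adic tower the following hold.

(a) With $i,j$ as in the definition, $t_{ij}$ is a retract of $u_ju_j^Rt_{ij}$.

(b) For every large $\mathcal D$, the functor $\mathrm{colim}_i\,\mathrm{Fun}^L(\mathcal C_i,\mathcal D)\to\mathrm{Fun}^L(\mathcal C,\mathcal D)$ is fully faithful. Its image $\mathcal I(\mathcal D)$ is thick.

(c) A colimit-preserving $G:\mathcal C_i\to\mathcal D$ is strongly continuous if and only if $Gu_i$ is.

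*Proof.* (a) Put $t=t_{ij}$ and $\theta=\varepsilon_jt\circ\sigma:t\to t$. The triangle identity gives $\theta u_i\simeq\mathrm{id}$. Since the image of $u_i$ generates, $\theta$ is an equivalence.

(b) Let $G,H:\mathcal C_j\to\mathcal D$. For $\alpha:Gu_j\to Hu_j$ define
$$\alpha':\ Gt\xrightarrow{G\sigma}Gu_ju_j^Rt\xrightarrow{\alpha u_j^Rt}Hu_ju_j^Rt\xrightarrow{H\varepsilon_jt}Ht .$$
Naturality and the triangle identity give $\alpha'u_i\simeq\alpha$. So the functor is surjective on $\pi_0$ of mapping spectra.

If $\alpha=\gamma u_j$ with $\gamma:G\to H$, then naturality gives $\alpha'\simeq\gamma t\circ G\theta$. Hence $\gamma u_j\simeq0$ implies $\gamma t\simeq0$. Since $j$ was arbitrary, the functor is injective on $\pi_0$. Shifting $H$ treats the other homotopy groups.

The image is therefore a stable subcategory. A homotopy idempotent in the colimit comes from a finite stage, and it splits there because countable sums exist. So the image is thick.

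(c) We have $(Gu_i)^R=u_i^RG^R$, and $u_i^R$ preserves and reflects colimits. ∎

By (b) and the thick subcategory theorem, $(H_n)$ does not depend on $F$ for an adic tower.

Call a tower of algebras $A_\bullet$ in a presentably monoidal stable category $\mathcal E$ *adic* if for every $j$ there is $i\ge j$ such that the right $A_j$-module map
$$A_j\to A_j\otimes A_j,\qquad a\mapsto1\otimes a,$$
lifts to a map of $A_i$-$A_j$-bimodules. Colimit-preserving monoidal functors preserve this property.

If $\mathcal E$ acts on a large category $\mathcal C$ from the right, then $\mathcal C\to\mathrm{Mod}_{A_\bullet}\mathcal C$ is an adic tower. Indeed, modules over a colimit-preserving monad again form a large category, and tensoring over $A_i$ with the bimodule map gives $\sigma$.

**Example 2.3 (Moore towers).** Condition (V) of [MW] requires $A_{j+1}\otimes A_j\to A_j\otimes A_j$ to factor through the multiplication as a map of $A_{j+1}$-$A_j$-bimodules. This implies that $A_\bullet$ is adic, with $i=j+1$.

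Using Burklund's multiplications, [MW, §2.4] constructs towers $M_\bullet$ of type $n$ generalized Moore spectra satisfying (V). For any large $\mathcal C$, the tower $\mathrm{Mod}_{M_\bullet}\mathcal C$ satisfies $(H_n)$, because $M_1\otimes\mathrm{id}=u_1^Ru_1$.

**Example 2.4 (the quotients $R/x^i$).** The tower $R/x^\bullet$ is adic, and any $i\ge2j$ works. That it is adic is essentially in [BM] and [J]. We include a proof because we need the explicit bound.

Work in the monoidal category of $\mathbb N^s$-graded $\mathbb S[x]$-modules. The algebra $B_i=\mathbb S[x]/x^i$ is the truncation of the unit to the box of weights $[0,i)^s$, and this truncation is a monoidal localization. Hence the bimodule map
$$B_j\otimes B_j\to B_j\otimes_{B_i}B_j$$
is an equivalence in the weights $[0,i)^s$. Its source is the iterated cofibre of the $x_a^j$ on $B_j$, so it lives in $[0,2j)^s$. For $i\ge2j$, truncation therefore gives a bimodule retraction $\rho$. The composite
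$$B_j=B_i\otimes_{B_i}B_j\to B_j\otimes_{B_i}B_j\xrightarrow{\rho}B_j\otimes B_j$$
is the required lift. Now forget the grading and base change to $R$.

Suppose that $R$ is complex orientable and $x_a\in\sqrt{I_n}$. We check $(H_n)$. For $k<n$ we have $v_k^{-1}MU\otimes F=0$, where $v_0=p$. So $v_k$ is nilpotent in $\pi_*(MU\otimes\mathrm{End}F)$. Since $\pi_*R$ is graded commutative, each $x_a$ is then nilpotent in $\pi_*(R\otimes\mathrm{End}F)$.

Thus $R\otimes F\to R/x_a^i\otimes F$ is split injective for large $i$. Tensoring one variable at a time shows that $R\otimes F$ is a retract of $R/x^i\otimes F$. So on any $R$-linear large category, $F\otimes\mathrm{id}$ is a retract of $F\otimes u_i^Ru_i$, and $(H_n)$ holds.

**Example 2.5 (Adams towers).** Every map $R\to A$ of $\mathbb E_1$-rings is the first stage of an adic tower. The construction uses an oriented fibre product, in the manner of Land–Tamme [LT].

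Let $u=-\otimes_RA$. Let $\mathcal L$ be the category of triples $(X,Y,X\to uu^RY)$ with $X,Y\in\mathrm{Mod}_A$, and define $\Phi(M)=(uM,uM,u\eta_M)$. Put
$$A'=\mathrm{End}_{\mathcal L}(\Phi R)\simeq A\times_{A\otimes_RA}A .$$
Then $\Phi$ factors as the base change $u':\mathrm{Mod}_R\to\mathrm{Mod}_{A'}$ followed by a colimit-preserving functor $(t_1,t_2,\sigma_0:t_1\to uu^Rt_2)$.

The map $\theta=\varepsilon t_2\circ\sigma_0:t_1\to t_2$ satisfies $\theta u'\simeq\mathrm{id}$, so it is an equivalence. Hence $\sigma=\sigma_0\theta^{-1}$ satisfies Definition 2.1 for the transition functor $t_2$. Iterating $A\mapsto A'$ gives an adic tower.

This tower satisfies $(H_n)$ whenever $R\otimes F$ lies in the thick subcategory of $R$-bimodules generated by $A$. An example is $\mathbb S\to\mathrm{End}F$.

**Lemma 2.6.** Let $R$ be an $\mathbb E_2$-ring. Let $A_\bullet$ and $A'_\bullet$ be adic towers of algebras in $\mathrm{Mod}_R$ whose terms generate the same thick subcategory. Then $\mathrm{Mod}_{A_\bullet}$ and $\mathrm{Mod}_{A'_\bullet}$ are isomorphic pro-objects under $\mathrm{Mod}_R$.

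*Proof.* The functor $-\otimes A'_j$ lies in the thick subcategory generated by the functors $-\otimes A_i$, so it lies in $\mathcal I(\mathrm{Mod}_R)$. The functor $u'_j$ is a retract of $u'_j\circ(-\otimes A'_j)$, so it factors through some $u_i$. The same holds with the towers exchanged. By Lemma 2.2, the two pro-objects corepresent the same subfunctor of $\mathrm{Map}(\mathrm{Mod}_R,-)$. ∎

This applies to the three towers under $E_n$ mentioned in §1. Each generates the same thick subcategory as $\kappa=E_n/(p,u_1,\dots,u_{n-1})$. For the Moore tower, one inclusion follows from Example 2.4. For the other, $\kappa\otimes F$ is a nonzero free $\kappa$-module.

## 3. Proof of Theorem A

The next proposition says that the tower of fibres is annihilated by anything that vanishes in the K-theory of the "open complement" $\mathcal A/\mathcal T$.

**Proposition 3.1.** Let $\mathcal C\to\mathcal C_\bullet$ be an adic tower. Suppose we are given:

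* a small stable category $\mathcal A$, generated as a thick subcategory by an object $\mathbf 1$;
* an exact functor $\Phi:\mathcal A\to[\mathcal C,\mathcal C]$ with $\Phi(\mathbf 1)=\mathrm{id}$;
* a thick subcategory $\mathcal T\subset\mathcal A$ with $\Phi(\mathcal T)\subset\mathcal I(\mathcal C)$;
* a map $f:V\to W$ of finite spectra such that $f\otimes[\mathbf 1]:V\to W\otimes K^{\rm cn}(\mathcal A/\mathcal T)$ is null.

Then for every $j$ there is $i\ge j$ such that $f\otimes t:V\otimes X_i\to W\otimes X_j$ is null for every additive invariant $E$.

*Proof.* **Step 1: the choice of $i$.** For $i\ge j$ put
$$\mathcal H_i=[\mathcal C,\mathcal C]\times_{[\mathcal C,\mathcal C_j]}[\mathcal C_i,\mathcal C_j],\qquad\mathcal G_i=[\mathcal C_i,\mathcal C].$$
So $\mathcal H_i$ is the stable category of commutative squares from the arrow $u_i$ to the arrow $u_j$. It contains $\tau=(\mathrm{id},t_{ij})$. There is a functor $\mathcal G_i\to\mathcal H_i$ given by $G\mapsto(Gu_i,u_jG)$. Put
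$$Q_i=\mathrm{cofib}\big(K^{\rm cn}(\mathcal G_i)\to K^{\rm cn}(\mathcal H_i)\big).$$

Let $\mathcal G$ and $\mathcal H$ be the colimits over $i$. Filtered colimits of categories commute with pullbacks. So Lemma 2.2 identifies both with thick subcategories of $[\mathcal C,\mathcal C]$:
$$\mathcal G=\{G: G\in\mathcal I(\mathcal C)\}\ \subset\ \mathcal H=\{G:u_jG\in\mathcal I(\mathcal C_j)\}.$$
Under this identification $\tau$ corresponds to $\mathrm{id}$. Since $\mathbf 1$ generates $\mathcal A$, the functor $\Phi$ is a map of pairs $(\mathcal A,\mathcal T)\to(\mathcal H,\mathcal G)$.

By the localization theorem, $K^{\rm cn}(\mathcal A/\mathcal T)$ is the cofibre of $K^{\rm cn}(\mathcal T)\to K^{\rm cn}(\mathcal A)$. Here the Verdier quotient is not idempotent completed. Since $K^{\rm cn}$ preserves filtered colimits, we get a map
$$K^{\rm cn}(\mathcal A/\mathcal T)\to\mathrm{colim}_iQ_i,\qquad[\mathbf 1]\mapsto[\tau].$$
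As $V$ is compact, $f\otimes[\tau]:V\to W\otimes Q_i$ is null for some $i$. This choice does not involve $E$.

**Step 2: the action of $Q_i$.** For an arrow $a$ of large categories put $X(a)=\mathrm{fib}\,E(a)$. For two arrows $a,b$, let $[a,b]$ be the stable category of squares from $a$ to $b$. We claim there is a map
$$K^{\rm cn}([a,b])\to\mathrm{map}(X(a),X(b)),\tag{$*$}$$
natural in $b$, that sends a square to the map it induces.

To construct it, consider the functor $Z(\mathcal B)=\mathrm{map}(X(a),X(\mathrm{Ind}\,\mathcal B\otimes a))$ on small stable categories. It is additive. The point $\mathrm{id}\in Z(\mathrm{Sp}^\omega)$ gives, by Yoneda, a natural map $\Sigma^\infty\mathcal B^{\simeq}\to Z(\mathcal B)$. Additivity gives $|Z(S_\bullet^{(k)}\mathcal B)|\simeq\Sigma^kZ(\mathcal B)$, so this map extends to $K^{\rm cn}\to Z$. This is the usual universal property of K-theory [BGT], and the construction uses no hypothesis on filtered colimits. Take $\mathcal B=[a,b]$ and compose with the evaluation $\mathrm{Ind}[a,b]\otimes a\to b$ to get $(*)$.

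Now take $a=u_i$, and use naturality for the square $(\mathrm{id},u_j)$ from $\mathrm{id}_{\mathcal C}$ to $u_j$. The functor $[u_i,\mathrm{id}_{\mathcal C}]\to[u_i,u_j]$ is $\mathcal G_i\to\mathcal H_i$, and $X(\mathrm{id}_{\mathcal C})=0$. So $(*)$ induces a map
$$Q_i\to\mathrm{map}(X_i,X_j),\qquad[\tau]\mapsto t .$$
The null map of Step 1 is carried to the adjoint of $f\otimes t$. ∎

*Proof of Theorem A.* Take $\mathcal A=\mathrm{Sp}^\omega$ and $\Phi(Y)=Y\otimes\mathrm{id}$, and let $\mathcal T$ be generated by $F$. By $(H_n)$ and Lemma 2.2(b), $\Phi(\mathcal T)\subset\mathcal I(\mathcal C)$.

The idempotent completion of $\mathcal A/\mathcal T$ is $\mathrm{Perf}(L)$ for a ring spectrum $L$ with $L\otimes F=0$. Since $m-1\ge n$, the ring $L$ is acyclic for $T(m-1)$ and $T(m)$. The purity theorem [LMMT, CMNN] says that $L_{T(m)}K$ inverts $(T(m-1)\oplus T(m))$-equivalences of ring spectra. So $T(m)\otimes K(L)=0$.

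The map $K^{\rm cn}(\mathcal A/\mathcal T)\to K(L)$ has bounded above fibre, so $T(m)\otimes K^{\rm cn}(\mathcal A/\mathcal T)=0$ as well. By compactness of $V$, the map $v^N\otimes[\mathbf 1]$ is null for some $N$ depending only on $n$ and $v$. Proposition 3.1 now gives the main assertion.

(1) We have $T(m)\simeq L_m^f\mathbb S\otimes V$, and $v$ acts invertibly on it. Tensoring the null map $v^N\otimes t$ with $L_m^f\mathbb S$ shows that $T(m)\otimes X_i\to T(m)\otimes X_j$ is null. So $T(m)\otimes X_\bullet$ is pro-zero.

(2) The endomorphism $v^N$ of the pro-group $\pi_*(V\otimes X_\bullet)$ is zero, so it is zero on $\lim$ and $\lim^1$. By the Milnor sequence, $v^{2N}$ kills $\pi_*(V\otimes\lim X_i)$. Hence $\lim X_i$ is $T(m)$-acyclic, and the first map is an equivalence.

Next, $v$ is invertible on $V\otimes L_{T(m)}X_i$, so this tower is pro-zero. Thus $\lim L_{T(m)}X_i$ is $T(m)$-local and vanishes after tensoring with $V$. It is therefore zero, and the composite is an equivalence.

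(3) Choose $j$ so that $T(m)\otimes X_j\to T(m)\otimes X_1$ is null. Then $T(m)\otimes X_j\to T(m)\otimes E(\mathcal C)$ is null, which gives the retraction.

Choose $i$ so that $T(m)\otimes X_i\to T(m)\otimes X_j$ is null. A class at level $j$ that comes from level $i$ has zero boundary in $T(m)_{*-1}X_j$. So it comes from $T(m)_*E(\mathcal C)$. ∎

The same argument determines exactly which heights work.

**Corollary 3.2.** Let $R$ be an $\mathbb E_2$-ring and $A_\bullet$ an adic tower of algebras in $\mathrm{Perf}(R)$. Let $U$ be the quotient of $\mathrm{Perf}(R)$ by the thick subcategory generated by the $A_i$. For $m\ge1$ the following are equivalent:

* $L_{T(m)}K(U)=0$;
* conclusions (1)–(3) of Theorem A hold for $\mathcal C\to\mathrm{Mod}_{A_\bullet}\mathcal C$, for all $R$-linear large $\mathcal C$ and all spectrum-valued additive $E$.

*Proof.* If $L_{T(m)}K(U)=0$, repeat the proof above with $\mathcal A=\mathrm{Perf}(R)$ and $\Phi(M)=-\otimes M$. Conversely, take $E=K$ and $\mathcal C=\mathrm{Ind}\,U$, for which all $\mathcal C_i$ vanish. ∎

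For example, take $R=E_{n-1}$, or $R=\mathbb Q$ if $n=1$, and $x=(p,v_1,\dots,v_{n-1})$. All the quotients vanish, while $L_{T(n)}K(R)\ne0$ by [Y] (classically for $\mathbb Q$). So Theorem A fails for $m=n$.

## 4. Proof of Theorem B

### 4.1 Results used

**(K1)** $K$ commutes with products [KW] and filtered colimits of small stable categories.

**(K2)** Suppose a small idempotent-complete stable category $\mathcal B$ is thickly generated by an idempotent-complete additive subcategory $\mathcal W$ with connective mapping spectra. Then $K^{\rm cn}(\mathcal B)$ is the additive K-theory of $\mathcal W$ [Fo]. Additive K-theory commutes with products of additive $\infty$-categories [CF]; see also [KM].

**(K3)** A *dualizable t-category* is a dualizable category $\mathcal K$ with an accessible t-structure, compatible with filtered colimits, such that:

* the left adjoint $\hat{\mathcal Y}:\mathcal K\to\mathrm{Ind}\,\mathcal K$ of the colimit functor is t-exact;
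* the bounded objects generate $\mathcal K$ under colimits.

Efimov's theorem of the heart [E3, Theorem 3.1] compares the K-theory of such a category with that of its heart. We use only the following consequence. A strongly continuous t-exact functor of dualizable t-categories that is an equivalence on hearts induces isomorphisms on $K_q$ for $q\ge0$.

**(K4)** For a small stable $\mathcal D$, the spectrum $\Sigma K(\mathcal D)$ is a natural retract of $K(\mathcal D\otimes\mathbb S[\mathbb Z])$. This is part of the fundamental theorem [Sa].

**(K5)** Let $A$ be a noetherian $I$-adically complete $\mathbb Z_{(p)}$-algebra with $A/p$ $F$-finite. Then $K^{\rm cn}(A)\to\lim K^{\rm cn}(A/I^i)$ and $\mathrm{THH}(A)\to\lim\mathrm{THH}(A/I^i)$ are equivalences modulo every prime. At $p$ this is [CMM, §5.1] and [DM]. At other primes it is Gabber rigidity for K-theory, and trivial for THH.

### 4.2 Setup

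The $x_a$ have degree $0$, so $P=\mathbb S[x]=\mathbb S[\mathbb N^s]$ and $P_i=P/x^i$ are $\mathbb E_\infty$-rings. The map $P\to R$ lifts to $r$. For a small $P$-linear category $\mathcal D$ put $\mathcal D_i=\mathcal D\otimes_PP_i$. Tensor products of small categories are idempotent completed. Thus $\mathrm{Perf}(B)_i=\mathrm{Perf}(B/x^i)$ for $B=A,r,R$. The ring $A/x^i$ is discrete because $x$ is a regular sequence.

Let $\mathcal N\subset\mathrm{Perf}(r)$ be the thick subcategory generated by $r/\beta=A$. The sequence
$$\mathcal N\to\mathrm{Perf}(r)\to\mathrm{Perf}(R)$$
is exact, and stays exact after applying $-\otimes_PP_i$.

Since $A$ is regular, $\mathcal N$ consists of the $r$-modules whose total homotopy is finitely generated over $A$. So $\mathcal N$ has a bounded t-structure. Restriction of scalars $\mathrm{Perf}(A)\to\mathcal N$ is $P$-linear, t-exact and an equivalence on hearts. We have
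$$C_i=\mathrm{cofib}\big(K(\mathrm{Perf}(A)_i)\to K(\mathcal N_i)\big).$$

The categories $\mathcal N_i$ need not inherit t-structures, so the theorem of the heart does not apply to them. We pass to reduced products instead.

For a sequence $(Y_l)$ of groups, spectra or small categories, put $\prod'Y_l=\mathrm{colim}_k\prod_{l\ge k}Y_l$. Let $\Omega$ be the poset of functions $f:\mathbb N\to\mathbb Z_{>0}$ that tend to infinity. It is closed under minima, so $\Omega^{\rm op}$ is filtered. For a tower $Y_\bullet$ put
$$Y_\infty=\mathrm{colim}_{f\in\Omega^{\rm op}}\ {\prod}'\,Y_{f(l)} .$$
This construction commutes with homotopy groups, and with $K$ by (K1).

**Lemma 4.1.** A tower of abelian groups $G_\bullet$ with $G_\infty=0$ is pro-zero.

*Proof.* Otherwise there are $j$ and elements $g_l\in G_{j+l}$ with nonzero image in $G_j$. Every $f\in\Omega$ is eventually $\ge j$, so $(g_l)$ is nonzero in $G_\infty$. ∎

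Put $\Lambda=\prod'P$, $\Lambda_f=\prod'P_{f(l)}$ and $\Lambda_\infty=\mathrm{colim}_f\Lambda_f$. Write $x_a^f$ for the element $(x_a^{f(l)})_l$ of $\pi_0\Lambda$. For a $P$-linear $\mathcal D$, the category $\mathcal D^*=\prod'\mathcal D$ is $\Lambda$-linear.

The natural functor $\mathcal D^*\otimes_\Lambda\Lambda_f\to\prod'\mathcal D_{f(l)}$ is fully faithful. Indeed, it suffices to check this on objects $(M_l),(N_l)$ of $\mathcal D^*$. For these, both mapping spectra are the iterated cofibre of $x_1^f,\dots,x_s^f$ on $\prod'\mathrm{map}(M_l,N_l)$. Passing to the colimit, we get a natural fully faithful functor
$$\mathcal B\otimes_\Lambda\Lambda_\infty\to\mathcal D_\infty$$
for every thick subcategory $\mathcal B\subset\mathcal D^*$.

### 4.3 An almost theorem of the heart

**Lemma 4.2.** Let $\mathcal B'\to\mathcal B$ be a $\Lambda$-linear t-exact functor between small stable categories with bounded t-structures. Suppose it is an equivalence on hearts. Then
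$$K_q(\mathcal B'\otimes_\Lambda\Lambda_\infty)\to K_q(\mathcal B\otimes_\Lambda\Lambda_\infty)$$
is an isomorphism for $q\ge s+1$.

*Proof.* Put $\Lambda^{(a)}=\mathrm{colim}_f\prod'P/x_a^{f(l)}$ and $J_a=\mathrm{fib}(\Lambda\to\Lambda^{(a)})$. Then $\Lambda_\infty$ is the tensor product over $\Lambda$ of the $\mathbb E_\infty$-algebras $\Lambda^{(a)}$.

The module $J_a$ is a filtered colimit of free modules of rank one. The transition from $f$ to $g\le f$ is multiplication by $x_a^{f-g}$. For $g=\lceil f/2\rceil$, the exponent $f-g$ tends to infinity, so this element vanishes in $\pi_0\Lambda^{(a)}$. Hence $J_a\otimes_\Lambda\Lambda^{(a)}=0$, which means that $\Lambda^{(a)}$ is idempotent.

For $S\subset\{1,\dots,s\}$ put $J_S=\bigotimes_{a\in S}J_a$. Let $\mathcal K_S(\mathcal B)\subset\mathrm{Ind}\,\mathcal B$ consist of the $M$ for which $J_S\otimes M\to M$ is an equivalence. The inclusion has the colimit-preserving right adjoint $J_S\otimes-$, so $\mathcal K_S(\mathcal B)$ is dualizable.

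Tensor $\mathrm{Ind}\,\mathcal B$ with the exact sequences of the $s$ smashing localizations $\mathrm{Mod}_\Lambda\to\mathrm{Mod}_{\Lambda^{(a)}}$. This exhibits $K(\mathcal B\otimes_\Lambda\Lambda_\infty)$ as the total cofibre of the $s$-cube $S\mapsto K(\mathcal K_S(\mathcal B))$.

We check that $\mathcal K_S=\mathcal K_S(\mathcal B)$ is a dualizable t-category. The functor $J_S\otimes-$ on $\mathrm{Ind}\,\mathcal B$ is a filtered colimit of copies of the identity, so it is t-exact. Thus $\mathcal K_S$ is closed under truncations, and it inherits an accessible t-structure compatible with filtered colimits. The bounded objects $J_S\otimes b$, for $b\in\mathcal B$, generate it. Since the inclusion is strongly continuous and fully faithful, $\hat{\mathcal Y}$ is the composite
$$\mathcal K_S\hookrightarrow\mathrm{Ind}\,\mathcal B\xrightarrow{\mathrm{Ind}(\mathcal B\hookrightarrow\mathrm{Ind}\,\mathcal B)}\mathrm{Ind}\,\mathrm{Ind}\,\mathcal B\xrightarrow{\mathrm{Ind}(J_S\otimes-)}\mathrm{Ind}\,\mathcal K_S .$$
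All three functors are t-exact.

The functor $\mathrm{Ind}\,\mathcal B'\to\mathrm{Ind}\,\mathcal B$ is strongly continuous, t-exact and an equivalence on hearts. It commutes with $J_S\otimes-$, so $\mathcal K_S(\mathcal B')\to\mathcal K_S(\mathcal B)$ has the same three properties. By (K3), its cofibre on K-theory has no homotopy in degrees $>0$. The total cofibre of an $s$-cube of such spectra has no homotopy in degrees $>s$. ∎

### 4.4 Reduction to uniformly bounded objects

For $B=A,r,R$, let $\mathcal P_B\subset\mathrm{Perf}(B)^*$ be the thick subcategory generated by all sequences $(B^{n_l})_l$ of finite free modules. The ranks $n_l$ may be unbounded. Let $\mathcal N^b\subset\mathcal N^*$ consist of the sequences whose homotopy lies in a bounded range independent of $l$.

**Lemma 4.3.**

(a) $\mathcal P_A$ and $\mathcal N^b$ have bounded t-structures. The functor $\mathcal P_A\to\mathcal N^b$ is t-exact and an equivalence on hearts.

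(b) $\mathcal P_R=\mathrm{Perf}(R)^*$.

(c) The sequence $\mathcal N^b\to\mathcal P_r\to\mathcal P_R$ is exact.

*Proof.* (a) Every finitely generated $A$-module has a resolution by finitely generated projectives of length $\le\dim A$. So $\mathcal P_A$ consists exactly of the uniformly bounded sequences. Termwise truncation gives both t-structures. Both hearts are the reduced power of the category of finitely generated $A$-modules.

(b) For a perfect $R$-module $M$, choose a map $R^a\oplus\Sigma R^b\to M$ that is surjective on homotopy, and pass to the fibre. After $\dim A$ such steps the homotopy is projective, so the module is a retract of one of the form $R^a\oplus\Sigma R^b$. The number of steps is independent of $M$, so we can do this for all terms of a sequence at once.

(c) The quotient of $\mathcal P_r$ by the thick subcategory generated by the cofibres $M/\beta$ has mapping spectra $\mathrm{map}(M,N)[\beta^{-1}]$. This thick subcategory is generated by the sequences $(A^{n_l})$, so it is $\mathcal N^b$ by (a).

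For generators $M=(r^{m_l})$ and $N=(r^{n_l})$, put $G=\prod'\mathrm{Mat}_{n_l\times m_l}(A)$. Products are formed degreewise and $|\beta|>0$. So $\pi_*\mathrm{map}(M,N)=G[\beta]$, while the corresponding mapping spectrum in $\mathcal P_R$ has homotopy $G[\beta^{\pm1}]$. Hence $\mathcal P_r/\mathcal N^b\to\mathcal P_R$ is fully faithful, and its image contains the generators. ∎

**Lemma 4.4.** For $B=A,r,R$, the functor $\mathcal P_B\otimes_\Lambda\Lambda_\infty\to\mathrm{Perf}(B)_\infty$ induces isomorphisms on $K_q$ for $q\ge1$. So does $\mathcal N^b\otimes_\Lambda\Lambda_\infty\to\mathcal N_\infty$.

*Proof.* Let $B$ be $A$ or $r$, so that $B$ is connective. Then $\mathcal P_B\otimes_\Lambda\Lambda_f$ is the thick subcategory of $\prod'\mathrm{Perf}(B/x^{f(l)})$ generated by the sequences of finitely generated projective modules. By (K2), its $K_q$ is $\prod'K_q(B/x^{f(l)})$. Now take the colimit over $f$ and use (K1).

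For $B=R$ we show that the functor is an equivalence. It is fully faithful, so it remains to prove essential surjectivity. Represent an object of the target by modules $M_l\in\mathrm{Perf}(R/x^{f(l)})$. Discarding finitely many $l$, we may assume $f\ge2$.

Put $g=\lfloor f/2\rfloor$, and let $M'_l$ be the base change of $M_l$ to $R/x^{g(l)}$. The sequence $(M'_l)$ represents the same object. By Example 2.4 and Lemma 2.2(a), $M'_l$ is a retract of $M'_l\otimes_RR/x^{g(l)}$. Each $M'_l$ is perfect over $R$, so the underlying $R$-modules form an object of $\mathcal P_R$ by Lemma 4.3(b). Our object is a retract of its image, which proves essential surjectivity.

Finally, tensor the sequence of Lemma 4.3(c) with $\Lambda_\infty$. The resulting cofibre sequence of K-theory spectra maps to the cofibre sequence
$$K(\mathcal N_\bullet)_\infty\to K(r/x^\bullet)_\infty\to K(R/x^\bullet)_\infty .$$
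The five lemma gives the last claim. ∎

*Proof of Theorem B(1).* Consider the commutative square
$$\begin{array}{ccc}K_q(\mathcal P_A\otimes_\Lambda\Lambda_\infty)&\longrightarrow&K_q(\mathcal N^b\otimes_\Lambda\Lambda_\infty)\\ \downarrow&&\downarrow\\ K_q(\mathrm{Perf}(A)_\infty)&\longrightarrow&K_q(\mathcal N_\infty).\end{array}$$
For $q\ge s+1$, the top map is an isomorphism by Lemmas 4.2 and 4.3(a), and the vertical maps are isomorphisms by Lemma 4.4. So $\pi_qC_\infty=0$ for $q\ge s+2$. By Lemma 4.1, $\pi_qC_\bullet$ is pro-zero in this range.

The bound depends only on $s$, and not on $\dim A$. The ring $R\otimes\mathbb S[\mathbb Z^k]$ satisfies the hypotheses of the theorem with the same sequence $x$. By (K4), its tower of cofibres has $\Sigma^kC_\bullet$ as a retract. So $\pi_qC_\bullet$ is pro-zero for $q\ge s+2-k$. Since $k$ is arbitrary, this holds for all $q$. The Milnor sequence then gives $\lim_iC_i=0$. ∎

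### 4.5 Proof of Theorem B(2)

We have $K(A)\simeq K(\mathcal N)$ by the theorem of the heart for noetherian hearts [Ba, AGH]. So $K(A)\to K(r)\to K(R)$ is a cofibre sequence, and it maps to the cofibre sequence of part (1). It therefore suffices to show that
$$K(B)\to\lim_iK(B/x^i)$$
is an equivalence modulo every prime $\ell$, for $B=A$ and $B=r$.

**The case $B=A$.** The ring $A$ has no negative K-groups, since it is regular. Neither does $A/x^i$, by nil-invariance and the hypothesis on $A/(x)$. So the claim is (K5).

**The case $B=r$.** By the Dundas–Goodwillie–McCarthy theorem [DGM], the relative K-theory of $r\to A$, and of each $r/x^i\to A/x^i$, agrees with relative TC. So it suffices to prove continuity of $\mathrm{TC}/\ell$ for $A$ and for $r$.

Homotopy fixed points commute with limits, and homotopy orbits by $S^1$ commute with limits of uniformly bounded below towers. By the formula for TC in [NS], it is therefore enough to prove continuity of $\mathrm{THH}/\ell$. For $A$ this is (K5).

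For $r$ we use the Whitehead filtration. For a connective $\mathbb E_1$-ring $B$, it induces a natural filtration of $\mathrm{THH}(B)$. The $w$-th stage is $w$-connective, and the associated graded is $\mathrm{THH}(\mathrm{gr}\,B)$.

The inclusion of weight zero is an $\mathbb E_2$-map $A\to\mathrm{gr}\,r$, so $\mathrm{gr}\,r$ is a graded $\mathbb E_1$-$A$-algebra. It is free on $\beta$, as one sees on homotopy groups. Thus $\mathrm{gr}\,r\simeq A\otimes\mathbb S[\beta]$. Since $x$ is a regular sequence, the Whitehead filtration of $r/x^i$ is the base change of that of $r$ along $P\to P_i$. Hence
$$\mathrm{gr}(r/x^i)\simeq A/x^i\otimes\mathbb S[\beta],$$
compatibly in $i$.

So the $w$-th graded piece of the map $\mathrm{THH}(r)\to\mathrm{THH}(r/x^\bullet)$ is
$$\mathrm{THH}(A)\otimes Y_w\to\mathrm{THH}(A/x^\bullet)\otimes Y_w ,$$
where $Y_w$ is the weight $w$ part of $\mathrm{THH}(\mathbb S[\beta])$. Each $Y_w$ is a finite spectrum. By (K5), continuity modulo $\ell$ holds on every graded piece, and hence on the quotient by every stage of the filtration.

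The fibre of $\mathrm{THH}(r)/\ell\to\lim_i\mathrm{THH}(r/x^i)/\ell$ is therefore $(w-2)$-connective for every $w$, so it vanishes. ∎
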